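# The Discrepancy of Convex Polygons with a Given Number of Vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D_k(N)$ be the smallest discrepancy that $N$ points in the unit square can have with respect to convex polygons with at most $k$ vertices. We prove that
$$D_k(N)\simeq \sqrt k\,N^{1/4},\qquad 3\le k\le \exp\sqrt{\log N},$$
with absolute constants, and that $D_k(N)=k^{1/2+o(1)}N^{1/4}$ whenever $k\to\infty$ and $k=N^{o(1)}$. The classical lower bound arguments give only the factor $k^{1/4}$. Our proof rests on an Erdős–Szekeres theorem for point–line pairs and on the choice of a scale by an entropy argument.

## 1. Main Theorems

How evenly a finite set can be spread depends on the shapes used to test it. In the plane, the exponent is $1/4$ for triangles and $1/3$ for arbitrary convex sets. This paper concerns the families in between.

For an $N$-point set $\mathcal P\subset[0,1]^2$, $N\ge 2$, define the signed measure
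$$\nu(E)=\sharp(\mathcal P\cap E)-N\,|E\cap[0,1]^2|.$$
Let $D_k(\mathcal P)$ be the supremum of $|\nu(K)|$ over the convex hulls $K$ of at most $k$ points of the square, and put $D_k(N)=\inf_{\mathcal P}D_k(\mathcal P)$. We write $D_\infty$ when all convex sets are allowed. The two ends of the range of $k$ are governed by the following results of [1] and [10].

**R. Alexander's Theorem.** *For every $\mathcal P$ there is a half-plane $E$ with $|\nu(E)|\gtrsim N^{1/4}$. Consequently,*
$$D_3(\mathcal P)\gtrsim N^{1/4}.\tag{1.1}$$

**W. Schmidt's Theorem.** *For every $\mathcal P$ we have $D_\infty(\mathcal P)\gtrsim N^{1/3}$.*

Matoušek [8] showed that the half-plane bound is sharp, and Beck [3] proved $D_\infty(N)\lesssim N^{1/3}(\log N)^4$. The closest work to ours is that of Chen and Travaglini [4], who proved for fixed $k$ that
$$c_kN^{1/4}\le D_k(N)\le C_kN^{1/4}(\log N)^{1/2}.$$

As far as we know, the dependence on $k$ has remained open. The natural way to combine the two theorems above is to cut about $k$ disjoint caps from a disc, as Schmidt does, and to use the half-plane bound in each cap. A cap holds about $N/k^3$ points, so this leads to $k(N/k^3)^{1/4}=k^{1/4}N^{1/4}$. The true exponent of $k$ is twice as large.

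**1.2. Theorem.** *There is an absolute constant $C$ such that, for every $N$-point set $\mathcal P$ and every $k\ge3$,*
$$D_k(\mathcal P)\gtrsim \sqrt k\,N^{1/4}\exp\Bigl(-C\,\frac{(\log k)^2}{\log N}\Bigr).$$

The matching upper bound is a fairly direct adaptation of [8].

**1.3. Theorem.** *For $3\le k\le\sqrt N$ we have $D_k(N)\lesssim\sqrt k\,N^{1/4}$.*

**1.4. Corollary.** *If $3\le k\le\exp\sqrt{\log N}$, then $D_k(N)\simeq\sqrt k\,N^{1/4}$. If $k\le N^\delta$, then $D_k(N)\gtrsim k^{1/2-C\delta}N^{1/4}$.*

Here is the idea of Theorem 1.2. An edge of length $1/k$ contributes $N^{1/4}/\sqrt k$ in mean square, so we want $k$ such edges in convex position. However, the mean square may come from rare edges, as it does for a lattice, and these might avoid convex position. We show that many exceptional edges always contain a long convex or concave chain. If exceptional edges are few, we find a narrow family of lines along which the mean square is evenly spread, and we bend one of these lines slightly.

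Section 2 collects the tools we need. The theorem on chains is proved in §3, and §4 studies the discrepancy near a line. The two main theorems are proved in §5.

## 2. Preliminary Facts

The constants implied by $\lesssim$, $\simeq$ and $O(\cdot)$ are absolute. Squares are axis-parallel, and $3F$ denotes the concentric dilate of a square $F$. A line $\ell(x)=b+\sigma x$ is identified with $(b,\sigma)\in\mathbb R^2$, and $d\ell=db\,d\sigma$.

### Entropy

For a bounded random variable $X\ge0$ put $\operatorname{Ent}X=\mathbb E\,X\log(X/\mathbb EX)\ge0$. This functional is convex and homogeneous, hence subadditive. Jensen's inequality for the probability density $X/\mathbb EX$ gives
$$\mathbb E\sqrt X\ge\sqrt{\mathbb EX}\,\exp\Bigl(-\frac{\operatorname{Ent}X}{2\,\mathbb EX}\Bigr).\tag{2.1}$$

### Two Lines in a Convex Set

For a planar convex body $K$, let $K_\rho$ be its dilate by the factor $1-\rho$ about the center of its John ellipse.

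**2.2. Proposition.** *Let $f,f'$ be non-constant affine functions. Suppose that $f$ vanishes somewhere in $K_\rho$, that $f'$ vanishes at $p\in K$, and that $|K\cap\{ff'<0\}|\le\beta|K|$. Then $|f(p)|\lesssim\beta\rho^{-2}\max_K|f|$.*

*Proof.* By affine invariance we may assume that $K$ lies between the discs of radii $1$ and $2$ about the origin. We may also assume $|\nabla f|=|\nabla f'|=1$. Then $\max_K|f|\ge1$, and $K$ contains a disc $B$ of radius $\rho$ centered at a zero of $f$. In suitable orthonormal coordinates about that center, $f=y$ and $f'=c+x\sin\alpha+y\cos\alpha$. Since $|f(p)|\le4$, we may assume that $\beta\rho^{-2}$ is small.

If $\cos\alpha\le0$, then $ff'<0$ on at least half of $B$, which is impossible. So $\cos\alpha>0$. For $|x|\le\rho/2$, the vertical section of $B\cap\{ff'<0\}$ has length at least $\min(|c+x\sin\alpha|,\rho/2)$. Integrating in $x$ gives $|c|+\rho|\sin\alpha|\lesssim\beta/\rho$. Hence $|f(p)|=|f(p)-f'(p)|\lesssim\beta\rho^{-2}$. ∎

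### Partial Colorings

The next two facts are needed only for the upper bound. The first is a weak form of the entropy method [9, §4.6].

**Partial Coloring Lemma.** *Let $g(\lambda)=\min(\lambda^{-1},\lambda^{-10})$. There is an absolute $c>0$ with the following property. Suppose that non-empty subsets $S$ of an $m$-point set and numbers $\Delta_S>0$ satisfy $\sum_Sg(\Delta_S/\sqrt{\sharp S})\le cm$. Then there is a function $\chi$ with values in $\{-1,0,1\}$, non-zero on at least $m/10$ points, such that $|\sum_{x\in S}\chi(x)|\le\Delta_S$ for all $S$.*

The second is a special case of Haussler's theorem [7]; see also [9, §5.3].

**Packing Lemma.** *Let $X$ be a planar set of at most $u$ points, and let $l\ge0$. There are $O(4^l)$ half-planes such that every half-plane differs from one of them on at most $u2^{-l}$ points of $X$.*

### Discrepancy

We have $\nu(\mathbb R^2)=0$, and the total variation $|\nu|$ has mass $2N$. If $E$ is an intersection of at most $k-4$ half-planes, each open or closed, then
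$$|\nu(E)|\le D_k(\mathcal P),\qquad |\nu|(E)\le D_k(\mathcal P)+2N\,|E\cap[0,1]^2|.\tag{2.3}$$

## 3. Convex Chains of Flags

A *flag* is a triple $z=(t,y,\sigma)$. It has a point $p_z=(t,y)$ and a line $\ell_z(x)=y+\sigma(x-t)$. Let $H(z,z')=y'-\ell_z(t')$ be the height of $p_{z'}$ above $\ell_z$. Then
$$H(z,z')+H(z',z)=(\sigma'-\sigma)(t'-t).\tag{3.1}$$

We consider finite sets of flags in $[0,1]\times[-4,4]^2$ that are *generic*, meaning that $H(z,z')\ne0$ for $z\ne z'$. A pair is *convex* if both terms on the left of (3.1) are positive, and *concave* if both are negative. A *convex chain* is a sequence of flags with increasing $t$ in which consecutive pairs are convex. Concave chains are defined in the same way.

The following result is an analogue of the Erdős–Szekeres theorem on monotone subsequences [6]. Non-concentrated sets of point–line pairs are also studied, for a different purpose, in [5].

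**3.2. Theorem.** *There is an absolute $\gamma>0$ with the following property. Let $0<r\le1$, and let $\mu$ be a probability measure on a finite generic set of flags. Suppose that, for every square $Q$ of side $r$,*
$$\mu\{z:p_z\in Q\}\le Mr^2,\qquad \mu\{z:\ell_z\in Q\}\le Mr^2.$$
*Then the set contains a convex or a concave chain of length $\gtrsim(Mr^\gamma)^{-1/2}$.*

Call a generic set $Y$ a *stack* if it contains no convex and no concave pair. In a stack, write $z\prec z'$ if $H(z,z')>0$. This says that $\ell_z<\ell_{z'}$ on the closed interval between $t$ and $t'$. For any three flags, $\prec$ therefore agrees with the order of the three lines at the median of the three abscissae. So $\prec$ is a total order.

The line of a flag has all earlier points strictly below it and all later points strictly above it. A *block* is an interval of the order. The points of disjoint blocks thus have disjoint convex hulls.

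Let $K(Y)$ be the convex hull of the points of $Y$. Put
$$h(Y)=\max_{z,z'\in Y}|H(z,z')|,\qquad \Phi(Y)=|K(Y)|^{1-\theta}h(Y)^{3\theta/2},$$
where $\theta\in(0,1)$ will be a small absolute constant.

**3.3. Lemma.** *Under the assumptions of Theorem 3.2, $\mu(Y)\lesssim M(\Phi(Y)+r)$.*

*Proof.* A convex set $K$ of bounded diameter is covered by $O((|K|+r)r^{-2})$ squares of side $r$. Hence $\mu(Y)\lesssim M(|K(Y)|+r)$.

Write $h=h(Y)$, and let $\tau$ and $s$ be the diameters of $Y$ in $t$ and in $\sigma$. We claim that $\tau s\le10h$. By (3.1), $|\sigma'-\sigma||t'-t|\le2h$ for every pair. So two flags at distance $\tau>0$ in $t$ have slopes within $2h/\tau$ of each other, and every other slope is within $4h/\tau$ of one of these two. This proves the claim.

Fix $z_0\in Y$. All points of $Y$ are within vertical distance $h$ of $\ell_{z_0}$, so they lie in a parallelogram of area $2\tau h$. All lines of $Y$ pass within vertical distance $h$ of $p_{z_0}$, so they lie in a parallelogram of area $2sh$ in the space of lines. As $\min(\tau,s)\lesssim\sqrt h$, we get $\mu(Y)\lesssim M(h^{3/2}+r)$. Finally, $\min(|K(Y)|,h^{3/2})\le\Phi(Y)$. ∎

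The next lemma is the main step. When a stack is cut into blocks, either their hulls leave some area uncovered, or most blocks are very thin.

**3.4. Lemma.** *There are absolute constants $\theta$, $n$ and $\kappa<1$ such that every stack $Y$ can be cut into at most $3n$ blocks $Y_i$ with $\sum_i\Phi(Y_i)\le\kappa\Phi(Y)$.*

*Proof.* We may assume that $K=K(Y)$ has positive area. We shall choose $n$ large, and then $\theta$ small.

Going along the order, cut off maximal blocks with $|K(Y_i)|\le|K|/n$. The blocks $Y_{2i-1}\cup Y_{2i}$ have disjoint hulls of area greater than $|K|/n$, so there are at most $3n$ blocks $Y_i$. Put
$$u_i=\frac{|K(Y_i)|}{|K|}\le\frac1n,\qquad v_i=\Bigl(\frac{h(Y_i)}{h(Y)}\Bigr)^{3/2}\le1.$$
Then $\sum u_i\le1$, and we must bound $\Sigma=\sum u_i^{1-\theta}v_i^\theta$.

If $\sum u_i\le1-1/n$, Hölder's inequality gives $\Sigma\le(1-1/n)^{1-\theta}(3n)^\theta$. This is less than $1$ for small $\theta$.

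Suppose now that $\sum u_i>1-1/n$, and set $\rho=n^{-1/10}$. Call a block *inner* if all its lines meet $K_\rho$, and *outer* otherwise.

Let $z,z'$ belong to an inner block. The functions $f=y-\ell_z(x)$ and $f'=y-\ell_{z'}(x)$ have the same sign on the hull of every other block. Thus $|K\cap\{ff'<0\}|\le2|K|/n$. Proposition 2.2 with $p=p_{z'}$ gives $|H(z,z')|\lesssim n^{-4/5}h(Y)$. Therefore
$$\sum_{\text{inner}}v_i\lesssim n\cdot n^{-6/5}=n^{-1/5}.$$

Among the blocks that have a line passing below $K_\rho$, take the last one. The hulls of all earlier blocks lie below that line and miss $K_\rho$. The same argument applies to lines passing above $K_\rho$. Hence
$$\sum_{\text{outer}}u_i\le2\rho+2/n\le4\rho.$$

For inner blocks use $u^{1-\theta}v^\theta\le(1-\theta)u+\theta v$. For outer blocks use $u^{1-\theta}v^\theta\le(1-\theta)n^{2\theta}u+\theta n^{2\theta-2}v$. If $\theta\log n\le1$, this yields
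$$\Sigma\le1-\theta+4\rho(n^{2\theta}-1)+O(\theta n^{-1/5})\le1-\theta+O(\theta n^{-1/10}\log n).$$
For large $n$ the right side is at most $1-\theta/2$. ∎

*Proof of Theorem 3.2.* Apply Lemma 3.4 to a stack $Y$ for $j$ generations, and then apply Lemma 3.3 to each block. Since $\Phi(Y)\lesssim1$, we obtain
$$\mu(Y)\lesssim M\bigl(\kappa^j+(3n)^jr\bigr).$$
Choosing $(3n)^j\simeq r^{-1/2}$ gives $\mu(Y)\lesssim Mr^\gamma$ for an absolute $\gamma\in(0,1/2]$.

We finish with Seidenberg's labelling argument [11]. Label each flag by the lengths of the longest convex chain and the longest concave chain that end at it. Flags with the same label form a stack. If all chains have length at most $m$, there are at most $m^2$ labels, so $1\lesssim m^2Mr^\gamma$. ∎

## 4. The Discrepancy Near a Line

By (1.1), Theorem 1.2 holds for bounded $k$. It also holds for $k\ge N^{c_0}$ if we take $C\ge1/(2c_0)$. So in proving it we may assume that $k$ is large, that $k\le N^{c_0}$ with $c_0$ as small as we wish, and that
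$$D:=D_k(\mathcal P)\le\sqrt k\,N^{1/4}.$$
These assumptions remain in force until the end of §5.1. Put
$$R=\lceil k^{7/\gamma}\rceil,\quad r=1/R,\quad \varepsilon=10^{-4},\quad w=N^{-4/9},\quad d=N^{-1/3},$$
and choose $c_0$ so that $R^3\le N^\varepsilon$.

Partition $[0,1]$ into $R$ intervals $I$ of length $r$, and the unit square into the corresponding $R^2$ *cells* $S$. The letter $J$ denotes a union of consecutive intervals $I$.

Fix a real $\varphi\in C_c^\infty(0,1)$ with $\int\varphi=1$ and $\int u^j\varphi(u)\,du=0$ for $1\le j\le9$. Let $\omega(v)=\mathbf 1_{v\ge0}\int_v^\infty\varphi$. This function is bounded and supported in $[0,1]$, and its moments of orders $0,\dots,8$ vanish. Define
$$W_E(\ell)=\int_E\omega\Bigl(\frac{y-\ell(x)}w\Bigr)d\nu=\int\varphi(u)\,\nu\bigl(E\cap\{0\le y-\ell(x)<wu\}\bigr)\,du,\tag{4.1}$$
and abbreviate $W_J=W_{J\times\mathbb R}$. We evaluate these functions only at lines in $[-10,10]^2$.

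Call $\ell$ *good* if the set
$$T(\ell)=\{(x,y):\operatorname{dist}(x,r\mathbb Z)\le d,\ 0\le y-\ell(x)\le w\}$$
satisfies $|\nu|(T(\ell))\le N^{0.24}$. By (2.3) and Fubini's theorem,
$$\int|\nu|(T(\ell))\,d\ell\lesssim w\cdot RNd=RN^{2/9}.$$
So the lines that are not good have measure $O(RN^{2/9-0.24})$.

Put $V_J(\ell)=N^{-1/2}W_J(\ell)^2$ for good $\ell$, and $V_J(\ell)=0$ otherwise. By (2.3) and (4.1) we have $|W_J|\lesssim D$, and hence $V_J\lesssim k$.

Segments in convex position can be moved independently, like Schmidt's caps. The next lemma records this.

**4.2. Lemma.** *Let $m\le k/3$, and let $J_1<\dots<J_m$ have disjoint closures. Suppose that the lines $\ell_1,\dots,\ell_m$ satisfy, for all $j<m$,*
$$\ell_j-\ell_{j+1}\ge N^{-1/9}\ \text{ on }J_j,\qquad \ell_{j+1}-\ell_j\ge N^{-1/9}\ \text{ on }J_{j+1},\tag{4.3}$$
*or that the lines $-\ell_j$ do. Then $D\gtrsim N^{1/4}\sum_jV_{J_j}(\ell_j)^{1/2}$.*

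*Proof.* Note that $N^{-1/9}=w/d$. Join the segments $\ell_j|_{J_j}$ by chords and add a ray at each end. By hypothesis this can be done so as to give a convex or concave function $g$ with $2m+1$ linear pieces, whose slope jumps by at least $w/d$ at every vertex.

The function $g$ is the maximum or the minimum of its $2m+1$ lines. Given $v_j\in[0,w]$, form $\tilde g$ in the same way with each $\ell_j$ replaced by $\ell_j+v_j$. Because of the jumps in slope, the sets
$$\{g(x)\le y<\tilde g(x)\}\qquad\text{and}\qquad\bigcup_j\{x\in J_j,\ 0\le y-\ell_j(x)<v_j\}$$
differ only inside the sets $T(\ell_j)$ with $v_j\neq0$. The first set has $\nu$-measure at most $2D$ in absolute value, by (2.3) and $\nu(\mathbb R^2)=0$.

Let $A$ be any set of indices whose lines are good. Take $v_j=wu$ for $j\in A$ and $v_j=0$ otherwise, and integrate against $\varphi(u)$. Using (1.1) we get
$$\Bigl|\sum_{j\in A}W_{J_j}(\ell_j)\Bigr|\lesssim D+kN^{0.24}\lesssim D.$$
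Apply this to the positive and to the negative terms separately. ∎

Call a smooth function $a$ on the space of lines a *cutoff* if $0\le a\le1$, its support lies in $[-10,10]^2$, and its derivatives up to order $9$ are $O(N^{9\varepsilon})$.

**4.4. Lemma.** *For a cutoff $a$ and distinct cells $S,S'$,*
$$\Bigl|\int aW_SW_{S'}\,d\ell\Bigr|\lesssim N^{1/2-1/40}.$$

*Proof.* Expand the product as a double integral in $p=(x,y)\in S$ and $p'=(x',y')\in S'$.

First consider pairs with $|x-x'|\le d$. Such a pair contributes only if $|y-y'|\le11d$. Then $p$ lies within $11d$ of a grid line, and the set of these $p$ has $|\nu|$-measure $O(RNd)$. For fixed $p$, the relevant lines have measure $O(w)$. For fixed $p$ and $\ell$, the point $p'$ lies in a parallelogram of area $2dw$, which has $|\nu|$-measure $O(\sqrt kN^{1/4})$ by (2.3). The total contribution is
$$O(RNd\cdot w\cdot\sqrt kN^{1/4})=O(R\sqrt k\,N^{17/36}).$$

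If $|x-x'|>d$, use $u=\ell(x)$ and $u'=\ell(x')$ as coordinates on the space of lines. Then $d\ell=du\,du'/|x-x'|$ and $|\partial_u^9a|\lesssim N^{9\varepsilon}d^{-9}$. Taylor's formula in $u$ and the vanishing moments of $\omega$ give
$$\Bigl|\int a\,\omega\Bigl(\frac{y-u}w\Bigr)\omega\Bigl(\frac{y'-u'}w\Bigr)d\ell\Bigr|\lesssim\frac{w^2}d\Bigl(\frac wd\Bigr)^9N^{9\varepsilon}=N^{-14/9+9\varepsilon}.$$
These pairs contribute $O(N^{4/9+9\varepsilon})$ in total. ∎

**4.5. Corollary.** *Let $F\subset[-5,5]^2$ be a square with side between $N^{-\varepsilon}$ and $1$, and let $\mathbb E_F$ denote the average over $F$. For every $J$ there is a line $\ell\in3F$ with*
$$V_J(\ell)\ge\frac19\sum_{I\subset J}\mathbb E_FV_I-N^{-1/70}.$$
*In particular, $\sum_I\mathbb E_FV_I\lesssim k$.*

*Proof.* Take a cutoff that equals $1$ on $F$ and is supported in $3F$. Lemma 4.4 and the bound on the measure of the lines that are not good give
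$$\int aV_J-\sum_{I\subset J}\int aV_I=O\bigl(R^4N^{-1/40}+kR^2N^{2/9-0.24}\bigr)=O(N^{-1/60}).$$
Divide by $|3F|=9|F|\ge N^{-2\varepsilon}$. For the last claim take $J=[0,1]$ and use $V_J\lesssim k$. ∎

For a cell $S$ with lower left corner $(t,y_S)$, let $I(S)$ be its base and put
$$L(S)=\{\ell:|\sigma|\le2,\ |\ell(t)-y_S|\le4r\}\subset\Omega:=[-4,4]^2.$$
For cells with a common base, the sets $L(S)$ have bounded overlap. The next lemma is a local form of Beck's Fourier argument [2].

**4.6. Lemma.** *After possibly interchanging the two coordinates, at least $R^2/2$ cells satisfy*
$$\int_{L(S)}V_{I(S)}\,d\ell\ge c_1r^2,$$
*where $c_1>0$ is absolute.*

*Proof.* Let $\nu_S$ be the restriction of $\nu$ to $S$, and let $B$ be the disc of area $1/(2N)$ about the origin. Every translate of $B$ inside $S$ has $\nu$-measure in $\frac12+\mathbb Z$. Hence $\|\nu_S*\mathbf 1_B\|_2^2\gtrsim r^2$. The standard estimate for $\widehat{\mathbf 1_B}$ then gives
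$$\int|\widehat{\nu_S}(\xi)|^2\min\bigl(N^{-2},N^{-1/2}|\xi|^{-3}\bigr)\,d\xi\gtrsim r^2.\tag{4.7}$$

Fix $C_1$ such that $|\hat\varphi|\le1/2$ outside $[-C_1,C_1]$. For a unit vector $e$, the function $G(u)=\nu_S\{p:p\cdot e\le u\}$ is bounded by $D$. Integration by parts gives
$$\widehat{\nu_S}(\lambda e)=2\pi i\lambda\int_{-2}^2G(u)\exp(-2\pi i\lambda u)\,du+O(D).$$
By polar coordinates and Plancherel's theorem in $u$,
$$\int_{|\xi|\le2C_1/w}|\widehat{\nu_S}|^2\lesssim D^2w^{-3}\le kN^{11/6}.$$
So these frequencies contribute $O(kN^{-1/6})$ to (4.7), which is negligible. It follows that
$$\int_{|\xi|>2C_1/w}|\widehat{\nu_S}|^2|\xi|^{-3}\,d\xi\gtrsim r^2\sqrt N.$$
After interchanging the coordinates if necessary, for at least half of the cells the sector $|\xi_1|\le|\xi_2|$ carries at least half of this integral.

The Fourier transform of $b\mapsto W_S(b,\sigma)$ at $\eta$ has modulus
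$$\frac{|1-\hat\varphi(w\eta)|}{2\pi|\eta|}\,|\widehat{\nu_S}(-\sigma\eta,\eta)|.$$
With $\xi=(-\sigma\eta,\eta)$ we have $d\sigma\,d\eta=d\xi/|\xi_2|$. Hence the cells above satisfy $\int_{|\sigma|\le1}W_S^2\,d\ell\gtrsim r^2\sqrt N$.

Only lines with $|\ell(t)-y_S|\le3r$ contribute to this integral. Take a cutoff that is supported in $L(S)$ and equals $1$ on these lines when $|\sigma|\le1$. Lemma 4.4 gives
$$\int aW_{I(S)}^2\ge\int aW_S^2-O(R^2N^{1/2-1/40}).$$
Removing the lines that are not good costs $O(kRN^{1/2+2/9-0.24})$. Both errors are negligible compared with $r^2\sqrt N$. ∎

## 5. The Estimates for Convex Polygons

### 5.1. Lower bound: The Proof of Theorem 1.2

Put $U_I=V_I\mathbf 1_{\{V_I\le1/k\}}$. We first deal with the case in which large values of $V_I$ dominate.

**5.1. Proposition.** *Either $D\gtrsim\sqrt kN^{1/4}$, or $\mathcal E:=\sum_I\int_\Omega U_I\,d\ell\gtrsim1$.*

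*Proof.* If at least $R^2/4$ cells satisfy $\int_{L(S)}U_{I(S)}\ge c_1r^2/2$, then $\mathcal E\gtrsim1$ by bounded overlap. Suppose not. By Lemma 4.6 and $V_I\lesssim k$, there are then at least $R^2/4$ cells $S$ for which
$$L^*(S)=\{\ell\in L(S):V_{I(S)}(\ell)>1/k\}\quad\text{has measure}\ \gtrsim r^2/k.$$

Choose one of these cells uniformly at random, and then choose $\ell$ uniformly in $L^*(S)$. Form a flag $z=(t,y,\sigma)$ as follows: $t$ is the left endpoint of $I(S)$, $\sigma$ is the slope of $\ell$ rounded down to $r\mathbb Z$, and $y$ is $\ell(t)$ rounded down to $r^2\mathbb Z$. Only finitely many flags occur. Perturb their heights by less than $r^2$ to make the set generic, and let $\mu$ be the resulting distribution. Every flag $z$ of this set comes from an interval $I$ with left endpoint $t$ and a line $\ell$ such that
$$V_I(\ell)>1/k,\qquad|\ell(x)-\ell_z(x)|\le2r^2+r|x-t|.\tag{5.2}$$

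Let $Q$ be a square of side $r$. Only $O(1)$ cells can produce a point in $Q$, so $\mu\{p_z\in Q\}\lesssim r^2$. If $\ell_z\in Q$, then $\ell\in7Q$. By bounded overlap and Corollary 4.5,
$$\mu\{\ell_z\in Q\}\lesssim k\sum_I\bigl|\{\ell\in7Q\cap\Omega:V_I(\ell)>1/k\}\bigr|\le k^2\sum_I\int_{7Q\cap\Omega}V_I\lesssim k^3r^2.$$
Theorem 3.2 gives a chain of length $\gtrsim(R^\gamma/k^3)^{1/2}\ge k^2$. We treat a convex chain; the concave case is symmetric.

It remains to thin the chain so that (4.3) holds. Along the chain, $t$ and $\sigma$ both increase by at least $r$ at each step. For any three flags,
$$H(z,z')=H(z,z'')+H(z'',z')+(\sigma''-\sigma)(t'-t'').$$
By induction, all pairs in the chain are convex. Moreover, if $z,z'',z'$ occur in this order, then
$$H(z,z')\ge(\sigma''-\sigma)(t'-t''),\qquad H(z',z)\ge(\sigma'-\sigma'')(t''-t).\tag{5.3}$$

Take $\lfloor k/3\rfloor$ successive groups of $q$ consecutive flags, where $q$ is a large multiple of $\log R$. The chain is long enough for this. In each group, numbered $1,\dots,q$, select an index $16<i\le q-16$ with
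$$t_{i+16}-t_i\le\frac{t_q-t_i}2,\qquad\sigma_{i+16}-\sigma_i\le\frac{\sigma_q-\sigma_i}2,\qquad t_i-t_{i-16}\le\frac{t_i-t_1}2.$$
Such an index exists. Indeed, along a residue class modulo $16$, each failure of the first inequality halves the decreasing quantity $t_q-t_i\in r\mathbb Z\cap[0,1]$. So that inequality fails $O(\log R)$ times, and the same holds for the other two.

Let $z,z'$ be consecutive selected flags, and put $\Delta t=t'-t$ and $\Delta\sigma=\sigma'-\sigma$. Apply (5.3) with $z''$ sixteen places after $z$, and again with $z''$ sixteen places before $z'$. This gives
$$H(z,z')\ge8r\Delta t,\qquad H(z',z)\ge8r\max(\Delta t,\Delta\sigma).$$
Let $(I,\ell)$ and $(I',\ell')$ be the corresponding pairs from (5.2). Then
$$\ell'-\ell\ge H(z,z')-7r\Delta t\ge r^2\quad\text{on }I',$$
$$\ell-\ell'\ge H(z',z)-r\Delta\sigma-6r\Delta t\ge r^2\quad\text{on }I.$$
Since $r^2\ge N^{-1/9}$, Lemma 4.2 applies and gives $D\gtrsim N^{1/4}\lfloor k/3\rfloor k^{-1/2}$. ∎

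From now on we assume $\mathcal E\gtrsim1$.

*Choosing a scale.* We use entropy to pigeonhole over scales, in the manner of [12]. Let
$$n_0=\Bigl\lfloor\frac{\varepsilon\log N}{3\log R}\Bigr\rfloor\ge1.$$
For $0\le i\le n_0$, partition $\Omega$ into squares of side $R^{-3i}$. Let $U_I^i$ be the conditional expectation of $U_I$ with respect to this partition, and put
$$\mathcal H_i=\sum_I\int_\Omega U_I^i\log U_I^i.$$
Since $U_I\le1$, we have $\mathcal H_{n_0}\le0$. By Jensen's inequality,
$$\mathcal H_0\ge\mathcal E\log\frac{\mathcal E}{64R}\ge-2\mathcal E\log R.$$
Hence there is an $i<n_0$ with
$$\mathcal H_{i+1}-\mathcal H_i\le\delta\mathcal E,\qquad\delta:=\frac{2\log R}{n_0}\lesssim\frac{(\log k)^2}{\log N}.$$

For a square $F$ of the $i$-th partition, put
$$e(F)=\sum_I\mathbb E_FU_I,\qquad\Delta(F)=\sum_I\operatorname{Ent}_FU_I^{i+1},$$
where the entropy is taken with respect to the uniform distribution on $F$. Then $\sum_F|F|e(F)=\mathcal E$ and $\sum_F|F|\Delta(F)=\mathcal H_{i+1}-\mathcal H_i$. So some $F$ satisfies $e(F)-\Delta(F)/(2\delta)\ge\mathcal E/128$. Fix this $F$, and let $s=R^{-3i}$ be its side. We have
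$$e:=e(F)\gtrsim1,\qquad\Delta(F)\le2\delta e.$$

*Choosing the edges.* Each term of $e$ is at most $1/k\lesssim e/k$. We can therefore split $[0,1]$ greedily into consecutive intervals $J_1,\dots,J_m$, with $m\le k/3$, such that
$$X_j=\sum_{I\subset J_j}U_I^{i+1}\qquad\text{satisfies}\qquad e_j:=\mathbb E_FX_j\lesssim e/k.$$
Here $\sum e_j=e$, and $\sum\operatorname{Ent}_FX_j\le2\delta e$ by subadditivity. By (2.1) and the convexity of the exponential,
$$\sum_j\mathbb E_F\sqrt{X_j}\gtrsim\sqrt{\frac ke}\sum_{j:\,e_j>0}e_j\exp\Bigl(-\frac{\operatorname{Ent}_FX_j}{2e_j}\Bigr)\ge\sqrt{ke}\,\exp(-\delta).\tag{5.4}$$

*Bending a line.* Let $\psi$ be the convex piecewise linear function that vanishes on $J_1$ and whose slope increases by $s/k$ at each common endpoint of two intervals $J_j$. Let $\psi_j$ be the line that agrees with $\psi$ on $J_j$. Its slope and intercept are at most $s$ in absolute value.

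Choose $\ell_0$ uniformly in $3F$. Then $\ell_0+\psi_j$ is uniform on a translate of $3F$ that contains $F$. By (5.4), some $\ell_0$ satisfies
$$\sum_{j:\ \ell_0+\psi_j\in F}X_j(\ell_0+\psi_j)^{1/2}\gtrsim\sqrt k\,\exp(-\delta).$$
Keep only the even or only the odd indices of this sum, whichever contribute more.

For each index kept, apply Corollary 4.5 to the square of the $(i+1)$-st partition that contains $\ell_0+\psi_j$. Since $U_I\le V_I$, we obtain a line $\ell_j$ with
$$V_{J_j}(\ell_j)\ge\tfrac19X_j(\ell_0+\psi_j)-N^{-1/70},\qquad|\ell_j-\ell_0-\psi_j|\le4sR^{-3}\ \text{ on }[0,1].$$

If $|j-j'|\ge2$, then $\psi_j-\psi_{j'}\ge rs/k$ on $J_j$. Also $rs/k-8sR^{-3}\ge N^{-1/9}$. So the lines $\ell_j$ satisfy (4.3), and Lemma 4.2 gives
$$\sqrt k\,\exp(-\delta)\lesssim DN^{-1/4}+kN^{-1/140}\lesssim DN^{-1/4},$$
where the last step uses (1.1). This proves Theorem 1.2. ∎

### 5.2. Upper bound: The Proof of Theorem 1.3

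Call the intersection of a vertical strip with a half-plane a *trapezoid*; each bounding line may be included or not. We run the argument of [8] simultaneously in all dyadic strips.

**5.5. Lemma.** *For every $n\ge1$ there are $n$ points in the open unit square whose discrepancy is $O(n^{1/4})$ for all trapezoids.*

*Proof.* Let $X$ be any set of $m$ points, ordered by abscissa. Repeated bisection divides $X$, for $0\le j\le\lceil\log_2m\rceil$, into at most $2^j$ consecutive parts of size at most $u_j=2m2^{-j}$. The points of $X$ in a vertical strip form a disjoint union of at most two parts from each level.

Apply the Packing Lemma in a part of level $j$ for $l=0,1,\dots$, and take differences of successive approximations. We obtain families $\mathcal C_l$, each consisting of $O(4^l)$ sets of size $O(u_j2^{-l})$. The intersection of the part with any half-plane is a signed sum of at most two sets from each $\mathcal C_l$.

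Put $i=l-\frac12\log_2u_j$, and give the sets of $\mathcal C_l$ the tolerance
$$\Delta=C_2\,m^{1/4}2^{-j/8}2^{-|i|/4}.$$
The sum in the Partial Coloring Lemma is then
$$\lesssim m\sum_{j\ge0}\sum_i4^i\,g\bigl(C_2\,2^{j/8}2^{i/2-|i|/4}\bigr)\lesssim m/C_2.$$
For large $C_2$ we get a partial coloring whose sum over every trapezoid is $O(m^{1/4})$. Repeating on the uncolored points gives a full coloring with the same bound. If $m$ is even, we can recolor $O(m^{1/4})$ points to make the two color classes equal in size.

Now start with $n2^L$ points whose discrepancy for trapezoids is $o(2^L)$ as $L\to\infty$; independent uniform points will do. Pass to a color class $L$ times. The resulting $n$ points have discrepancy at most
$$o(1)+O\Bigl(\sum_{i\ge1}2^{-i}(n2^i)^{1/4}\Bigr)=O(n^{1/4}).\qquad∎$$

Write $N$ as a sum of $k^2$ positive integers $n_Q\simeq N/k^2$. Cut the unit square into $k$ columns, and each column into $k$ rectangles, so that the rectangle $Q$ has area $n_Q/N$. All side lengths are then comparable to $1/k$. In each $Q$ place an affine copy of the $n_Q$-point set from Lemma 5.5.

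Let $K$ be a convex polygon in the square with at most $k$ vertices. A rectangle that misses the boundary of $K$ contributes nothing to $\nu(K)$. If $Q$ meets $e_Q\ge1$ edges, then on $Q$ the indicator of $K$ is a signed sum of $O(e_Q)$ indicators of trapezoids. An edge of length $l$ meets $O(1+kl)$ rectangles, and the perimeter of $K$ is at most $4$. Hence $\sum_Qe_Q\lesssim k$, and
$$|\nu(K)|\lesssim k\,(N/k^2)^{1/4}=\sqrt k\,N^{1/4}.\qquad∎$$

**5.6. Remark.** By Beck's bound for $D_\infty(N)$, the order $\sqrt kN^{1/4}$ cannot persist once $k$ is much larger than $N^{1/6}(\log N)^8$. We do not know whether it persists up to $k=N^{1/6}$, where it would meet Schmidt's bound. Our argument also does not decide whether $D_\infty(N)$ has order exactly $N^{1/3}$.
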